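\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\FP}{\mathbb{FP}}
\newcommand{\cSq}{\overline{Sq}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Odd Euler characteristic and a single Wu class]{Manifolds with odd Euler characteristic and the square of a single Wu class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hoekzema proved that a manifold whose Stiefel-Whitney classes $w_i$ vanish for all $0<i<2^k$ can have odd Euler characteristic only in dimensions divisible by $2^{k+1}$. We show that one class is responsible, and that only its square matters. The condition $v_i^2=0$ on a Wu class forces a manifold or Poincar\'e complex of dimension $2n$ to have even Euler characteristic if and only if $i$ is the remainder of $n$ modulo some power of two. The same pairs $(i,n)$ are exactly those for which $v_i=0$ implies $v_n=0$. In particular Hoekzema's conclusion holds as soon as $w_i^2=0$ for $0<i<2^k$. In this form the theorem is strict for every $k$: we construct smooth examples in all dimensions $2^{k+1}m$.
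\end{abstract}

\maketitle

\section{Introduction}

The parity of the Euler characteristic $\chi$ is a Stiefel-Whitney number, so the vanishing of characteristic classes in low degrees may force $\chi$ to be even. The classical example is that of orientable manifolds of dimension $4m+2$.

Hoekzema \cite{Hoe17} placed this example in a family. She calls a manifold \emph{$k$-orientable} if $w_i=0$ for $0<i<2^k$, or equivalently if the Wu classes $v_i$ vanish in that range. She proved that a $k$-orientable manifold or Poincar\'e complex has $v_n=0$ whenever $2^k\nmid n$, and deduced that $\chi$ is even unless $2^{k+1}$ divides the dimension.

The hypothesis of this theorem involves a whole range of classes. Our aim is to reduce it to a single class, and to determine exactly which classes will do. The answer is read off from binary expansions.

\begin{df}
A positive integer $i$ is a \emph{truncation} of $n$ if there is an $r$ with $i<2^r$ and $n\equiv i \pmod{2^r}$.
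\end{df}

Thus the truncations of $n$ are the non-zero numbers obtained by deleting leading binary digits. Those of $26=11010_2$ are $2$, $10$ and $26$. Our main result is the following.

\begin{thm}[Corollary \ref{mainthm2} and Proposition \ref{converse}]\label{mainthm}
Let $i,n\geq 1$.
\begin{enumerate}[(i)]
\item If $i$ is a truncation of $n$, then every manifold or Poincar\'e complex of dimension $2n$ with $v_i^2=0$ has even Euler characteristic.
\item If $i$ is not a truncation of $n$, then there is a smooth manifold of dimension $2n$ with $v_i^2=0$ and odd Euler characteristic.
\end{enumerate}
\end{thm}

For instance, if $\chi(M)$ is odd and $\dim M$ is an odd multiple of $2^{b+1}$, then $v_{2^b}^2\neq0$. From \cite{Hoe17} one learns only that some class among $v_1,\dots,v_{2^b}$ is non-zero. Part (i) comes from a relation between universal Wu classes, which also sharpens Hoekzema's vanishing theorem.

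\begin{thm}[Theorem \ref{morewus2} and Lemma \ref{projective}]\label{morewus}
Let $i,n\geq1$. The implication $v_i=0\Rightarrow v_n=0$ holds for all manifolds and Poincar\'e complexes if and only if $i$ is a truncation of $n$.
\end{thm}

The proof rests on a quadratic formula for Wu classes, parallel to the Wu formula for $Sq^i(w_j)$, which we interpret as the vanishing of a product in a divided power algebra.

The closest earlier results are due to Hoekzema, Stehouwer and Vesel\'a \cite{HSV26}, who determined the dimensions in which $\mathrm{Pin}^{\pm}$ manifolds can have odd Euler characteristic. They showed that the top Wu class vanishes in dimensions $8m+4$ if $v_2=0$ (the $\mathrm{Pin}^-$ condition), and in dimensions $8m+6$ if $v_3=0$ (which holds for $\mathrm{Pin}^+$ manifolds). These are the instances $i=2$ and $i=3$ of Theorem \ref{morewus}. Their third case, $\mathrm{Pin}^+$ in dimensions $8m+2$, is of a different kind and is not covered here. Both \cite{Hoe17} and \cite{HSV26} obtain the vanishing of Wu classes by decomposing $Sq^n$ with the Adem relations. That method cannot give Theorem \ref{morewus}: although $v_8=0$ implies $v_{24}=0$, the operation $Sq^{24}$ is not of the form $Sq^8\alpha$ (Remark \ref{nonlinear}). A multiplicative relation between Wu classes was found earlier by Stong, see \cite{Yos87}. It states that, modulo the ideal generated by all squares $w_j^2$, the class $v_n$ is the product of the $v_{2^b}$ over the binary digits of $n$. For our purpose it is essential to know which squares occur.

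Hoekzema showed that her theorem is strict for $k\leq3$ and asked what happens for larger $k$; see also \cite{Hoe20} and \cite[Open Question 2.30]{HSV25}. Theorem \ref{mainthm} allows the hypothesis to be relaxed, and for the relaxed hypothesis we can settle strictness completely.

\begin{df}
A manifold or Poincar\'e complex is \emph{weakly $k$-orientable} if $w_i^2=0$ for $0<i<2^k$.
\end{df}

For a smooth manifold this says that the Chern classes $c_i(TM\otimes\mathbb{C})$ are divisible by $2$ for $0<i<2^k$.

\begin{thm}[Corollary \ref{weak} and Proposition \ref{examples}]\label{strict}
Let $k\geq0$. A weakly $k$-orientable manifold or Poincar\'e complex with odd Euler characteristic exists in a given dimension if and only if that dimension is a multiple of $2^{k+1}$. The examples can be taken smooth, spin if $k\geq2$, and such that $w_aw_bw_c=0$ for all $0<a,b,c<2^k$.
\end{thm}

We do not answer Hoekzema's question for $k$-orientable manifolds themselves. Similarly, we can replace $v_i^2=0$ by $v_i=0$ in Theorem \ref{mainthm}(ii) for $i\leq7$ (Proposition \ref{small}), but we do not prove this for general $i$.

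\subsubsection*{Conventions}
All cohomology has $\Z/2$ coefficients and all manifolds are closed. Poincar\'e complexes are finite, and only their duality with $\Z/2$ coefficients is used. Classes with a negative index are zero.

\section{Preliminaries}

We collect the facts about binomial coefficients and Wu classes that are used later.

\subsection{Binomial coefficients}\label{binomials}

For $a\in\Z$ and $j\geq0$, let $\binom aj$ be the coefficient of $s^j$ in $(1+s)^a$, taken modulo $2$. Then $\binom{a+j-1}{j}=\binom{-a}{j}$. If $j<2^r$, then $\binom aj$ depends only on $a$ modulo $2^r$, because $(1+s)^{2^r}=1+s^{2^r}$. For $a,b\geq0$, Lucas's theorem says that $\binom{a+b}{a}=1$ exactly when $a$ and $b$ have no binary digit $1$ in the same position. In particular $\binom{2a}{a}=0$ for $a>0$.

\subsection{Wu classes}\label{Wusection}

The Wu classes of a Poincar\'e complex $M$ are determined by
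\[
\langle v_i\,x,[M]\rangle=\langle Sq^i x,[M]\rangle \qquad\text{for } x\in H^{\dim M-i}(M),
\]
and its Stiefel-Whitney classes by $w=Sq(v)$. For a smooth manifold the latter are the classes of the tangent bundle \cite[\S11]{MS74}.

Write $\cSq=\sum_c\cSq^c$ for the inverse of the total square $Sq$. The \emph{universal Wu classes} in $H^*(BO)=\Z/2[w_1,w_2,\dots]$ are defined by $v=\cSq(w)$. Adams \cite{Ada61} proved that the Wu formula for $Sq^i(w_j)$ is valid in every Poincar\'e complex. Equivalently, the ring homomorphism
\begin{equation}\label{charmap}
H^*(BO)\longrightarrow H^*(M),\qquad w_j\longmapsto w_j(M),
\end{equation}
commutes with the Steenrod squares. It therefore sends $v_j$ to $v_j(M)$.

\subsection{Generating functions}

Put
\[
\psi(z)=z+z^2+z^4+z^8+\cdots.
\]
This series is additive in $z$, and it is the only solution of $\psi+\psi^2=z$ without constant term. For a class $x$ of degree one we have $\cSq(x)=\psi(x)$. Hence the ring homomorphism $\cSq_t=\sum_ct^c\,\cSq^c$ sends $x$ to $\psi(tx)/t$.

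By the splitting principle, an identity in $H^*(BO)$ may be checked after substituting $w=\prod_a(1+x_a)$, with arbitrarily many variables $x_a$ of degree one. Under this substitution
\begin{equation}\label{genfun}
v(t):=\sum_nv_nt^n=\prod_a\bigl(1+\psi(tx_a)\bigr).
\end{equation}

\section{The square of the top Wu class and the Euler characteristic}

The following is classical. We include the argument to cover Poincar\'e complexes.

\begin{lem}\label{topwu}
A Poincar\'e complex $M$ of dimension $2n$ has $\chi(M)\equiv\langle v_n^2,[M]\rangle\pmod2$.
\end{lem}

\begin{proof}
By duality, $\chi(M)$ has the parity of $\dim H^n(M)$. The cup product form on $H^n(M)$ is symmetric and non-degenerate. Splitting off vectors of square $1$ for as long as possible gives orthonormal vectors $e_1,\dots,e_p$ whose orthogonal complement is symplectic, and so of even dimension. Thus $\chi(M)\equiv p$. The class $v_n$ is characterised by $\langle v_nx,[M]\rangle=\langle x^2,[M]\rangle$, so $v_n=e_1+\dots+e_p$ and $\langle v_n^2,[M]\rangle\equiv p$.
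\end{proof}

\section{Proof of Theorem \ref{mainthm}(i)}

We begin with the quadratic formula. Its left hand side has the shape of the Wu formula for $Sq^i(w_{i+m})$, with Wu classes in place of Stiefel-Whitney classes. We derive it from a power series identity, in the manner of the proof of the Adem relations in \cite{BM82}.

\begin{prop}\label{formula}
For all $i\geq0$ and $m\in\Z$ we have, in $H^*(BO)$,
\begin{equation}\label{quadratic}
\sum_{j=0}^{i}\binom{m+j-1}{j}\,v_{i-j}\,v_{i+m+j}=\sum_{c\geq0}\bigl(\cSq^cv_i\bigr)^2\,v_{m-2c}.
\end{equation}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{series}
v(s)\,v(s+t)=v(t)\sum_{l\geq0}s^l(s+t)^l\,\bigl(\cSq_tv_l\bigr)^2 .
\end{equation}

Let $x$ be a variable of degree one, and put $\alpha=\psi(sx)$ and $\beta=\psi(tx)$. Then
\[
\alpha(1+\alpha)=sx,\qquad \beta(1+\beta)=tx,\qquad(\alpha+\beta)(1+\alpha+\beta)=(s+t)x .
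\]
Let $y=\cSq_tx=\beta/t=x/(1+\beta)$ and $\gamma=\alpha(\alpha+\beta)/(1+\beta)$. We have
\[
1+\gamma=\frac{(1+\alpha)(1+\alpha+\beta)}{1+\beta},
\qquad\text{so}\qquad
\gamma(1+\gamma)=\frac{s(s+t)x^2}{(1+\beta)^2}=s(s+t)y^2 .
\]
As $\gamma$ has no constant term, $\gamma=\psi(s(s+t)y^2)$. In other words,
\[
\bigl(1+\psi(sx)\bigr)\bigl(1+\psi((s+t)x)\bigr)=\bigl(1+\psi(tx)\bigr)\bigl(1+\psi(s(s+t)y^2)\bigr).
\]
Take the product of these equations over $x=x_1,x_2,\dots$ and use (\ref{genfun}). The last factors multiply to $\sum_ls^l(s+t)^l\,v_l(y_1^2,y_2^2,\dots)$, where $v_l$ is regarded as a symmetric polynomial. Since $v_l(y_1^2,y_2^2,\dots)=v_l(y_1,y_2,\dots)^2=(\cSq_tv_l)^2$, this proves (\ref{series}).

Now work in $H^*(BO)((t))[[s]]$, where $s+t$ is invertible. Divide (\ref{series}) by $(s+t)^{i+1}$ and take the coefficient of $s^it^{m-1}$. The left hand side is $v(s)\sum_nv_n(s+t)^{n-i-1}$, and its coefficient is the left hand side of (\ref{quadratic}).

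On the right, only the terms with $l\leq i$ contribute. With $d=i-l$, the coefficient of $s^i$ in $s^l(s+t)^{l-i-1}$ is
\[
\binom{-d-1}{d}t^{-2d-1}=\binom{2d}{d}t^{-2d-1},
\]
which vanishes unless $l=i$. We are left with the coefficient of $t^m$ in $v(t)(\cSq_tv_i)^2$, and this is the right hand side of (\ref{quadratic}).
\end{proof}

If $i$ is a power of two and $n\geq 3i$ is an odd multiple of $i$, take $m=n-2i$. Only the terms $j=0$ and $j=i$ survive, and we obtain
\[
v_n=v_i\,v_{n-i}+\sum_{c\geq0}\bigl(\cSq^cv_i\bigr)^2\,v_{n-2i-2c}.
\]
This formula already implies the theorems of \cite{Hoe17}. For a general truncation we use $2^r$ instances of (\ref{quadratic}) at once.

\begin{thm}\label{morewus2}
Let $i$ be a truncation of $n$. Then there are classes $b_c\in H^*(BO)$ with
\begin{equation}\label{ideal}
v_n=\sum_{c\geq0}b_c\,\cSq^cv_i .
\end{equation}
Consequently, in any manifold or Poincar\'e complex, $v_i=0$ implies $v_n=0$, and $v_i^2=0$ implies $v_n^2=0$.
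\end{thm}

\begin{proof}
Choose $Q=2^r$ with $i<Q$ and $n\equiv i\pmod Q$. Let $K$ be the quotient of $H^*(BO)$ by the ideal generated by the classes $(\cSq^cv_i)^2$ for $c\geq0$. Let $\Gamma$ be the truncated divided power algebra over $K$: it is free on $\gamma_0=1,\gamma_1,\dots,\gamma_{Q-1}$, with $\gamma_a\gamma_b=\binom{a+b}{a}\gamma_{a+b}$, where $\gamma_a=0$ for $a\geq Q$. Consider the elements
\[
D_i=\sum_{a=0}^{i}v_{i-a}\gamma_a,\qquad D_n=\sum_{a=0}^{Q-1}v_{n-a}\gamma_a .
\]
The algebra $\Gamma$ is commutative of characteristic two, and $\gamma_a^2=0$ for $a>0$. Hence $D_n^2=v_n^2$.

We claim that $D_iD_n=0$. For $0\leq b<Q$, the coefficient of $\gamma_b$ in this product is
\[
\sum_{j=0}^{i}\binom bj\,v_{i-j}\,v_{n-b+j}.
\]
Put $m=n-i-b$. Then $-m\equiv b\pmod Q$, so $\binom bj=\binom{-m}{j}=\binom{m+j-1}{j}$ for $j\leq i$ by Section \ref{binomials}. The coefficient is therefore the left hand side of (\ref{quadratic}), which is zero in $K$. This proves the claim.

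It follows that $v_n^2D_i=D_iD_n^2=0$. The coefficient of $\gamma_i$ in $D_i$ is $v_0=1$, so $v_n^2=0$ in $K$. Thus there is a finite sum
\[
v_n^2=\sum_ca_c\,\bigl(\cSq^cv_i\bigr)^2
\]
in the polynomial ring $H^*(BO)$. On both sides, keep only the monomials in which every $w_j$ has an even exponent. This operation is linear over the subring of squares, and it replaces each $a_c$ by a square $b_c^2$. Since squaring is injective on $H^*(BO)$, we obtain (\ref{ideal}).

The last statement follows by applying (\ref{charmap}) to (\ref{ideal}) and to its square, using $(\cSq^cv_i)^2=\cSq^{2c}(v_i^2)$.
\end{proof}

\begin{cor}\label{mainthm2}
Let $M$ be a manifold or Poincar\'e complex of dimension $2n$. If $v_i^2=0$ for some truncation $i$ of $n$, then $\chi(M)$ is even.
\end{cor}

\begin{proof}
Theorem \ref{morewus2} gives $v_n^2=0$, and Lemma \ref{topwu} applies.
\end{proof}

\begin{cor}\label{weak}
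If a weakly $k$-orientable manifold or Poincar\'e complex has odd Euler characteristic, then its dimension is a multiple of $2^{k+1}$.
\end{cor}

\begin{proof}
By duality the dimension is even, say $2n$. Suppose that the remainder $i$ of $n$ modulo $2^k$ is non-zero. Then $i$ is a truncation of $n$. The class $v_i$ is a polynomial in $w_1,\dots,w_i$ without constant term, so $v_i^2=0$. This contradicts Corollary \ref{mainthm2}.
\end{proof}

\begin{rem}\label{nonlinear}
There is no Steenrod operation $\alpha$ with $Sq^{24}=Sq^8\alpha$. To see this, recall from \cite{Mil58} that the dual of the Steenrod algebra is $\Z/2[\xi_1,\xi_2,\dots]$, with coproduct $\xi_j\mapsto\sum_l\xi_{j-l}^{2^l}\otimes\xi_l$, and that $Sq^n$ is dual to $\xi_1^n$ in the monomial basis. So a polynomial $P(\xi_1,\xi_2,\xi_3)$ vanishes on all operations $Sq^8\alpha$ if the coefficient of $t^8$ in $P(\xi_1+t,\ \xi_2+t^2\xi_1,\ \xi_3+t^4\xi_2)$ is zero. Take
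\[
P=\xi_1^{24}+\xi_1^{12}\xi_2^4+\xi_1^6\xi_2^6+\xi_1^8\xi_2^3\xi_3+\xi_2\xi_3^3 .
\]
Term by term, the coefficient is
\[
\xi_1^{16}+(\xi_1^{16}+\xi_1^4\xi_2^4)+(\xi_1^4\xi_2^4+\xi_1^{10}\xi_2^2)+(\xi_1^{10}\xi_2^2+\xi_2^3\xi_3)+\xi_2^3\xi_3=0 .
\]
On the other hand, $P$ takes the value $1$ on $Sq^{24}$.
\end{rem}

\section{Strictness}

This section supplies the examples for Theorems \ref{mainthm}, \ref{morewus} and \ref{strict}.

\subsection{Projective spaces}

Let $x$ generate $H^1(\RP^N)$. From $Sq^l(x^{N-l})=\binom{N-l}{l}x^N$ we get
\begin{equation}\label{WuRP}
v_l(\RP^N)=\binom{N-l}{l}x^l\qquad(0\leq l\leq N).
\end{equation}
The next lemma completes the proof of Theorem \ref{morewus}.

\begin{lem}\label{projective}
If $i\geq1$ is not a truncation of $n\geq 1$, then there is an $N\geq2n$ with $v_i(\RP^N)=0$ and $v_n(\RP^N)=x^n\neq0$.
\end{lem}

\begin{proof}
If $i>n$, take $N=2n$. Otherwise $\delta=n-i$ is positive. Let $2^c$ be the largest power of two dividing $\delta$. As $i$ is not a truncation of $n$, we have $i\geq2^c$. Let $p\geq c$ be the lowest position, from $c$ upwards, in which $i$ has binary digit $1$.

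We look for $N=2n+y$ with $y\geq0$. The coefficients of $v_n$ and $v_i$ in (\ref{WuRP}) are then $\binom{n+y}{n}$ and $\binom{i+2\delta+y}{i}$. By Lucas's theorem it suffices to choose $y$ so that it shares no digit $1$ with $n$, while $2\delta+y$ has digit $1$ in position $p$.

Suppose $p=c$. The digits of $i$ and $n$ in position $c$ differ, so that of $n$ is $0$. As $2^{c+1}$ divides $2\delta$, the choice $y=2^c$ works.

Suppose $p>c$. The remainder of $i$ modulo $2^p$ is less than $2^c$, so $n=i+\delta$ and $\delta$ have the same digits in positions $c,\dots,p-1$. Let $e$ be the highest of these positions in which the digit is $1$, and put $y=2^p-2^{e+1}$. The digits $1$ of $y$ are in positions $e+1,\dots,p-1$, so none is shared with $n$. The remainder of $2\delta$ modulo $2^{p+1}$ lies in $[2^{e+1},2^{e+2})$. Adding $y$ gives a number in $[2^p,2^{p+1})$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}(ii)}

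The projective space of Lemma \ref{projective} usually has the wrong dimension. We correct this by modifying the tangent bundle with classes that square to zero. The idea is suggested by Mahowald's description \cite{Mah79} of the mod $2$ Eilenberg-MacLane spectrum as a Thom spectrum over $\Omega^2S^3$, but the construction is elementary.

Let $E$ be a real vector bundle of rank $r$ over a smooth manifold $X$, and let $M\subset X$ be the zero set of a section transverse to the zero section. Omitting restriction maps from the notation, we have
\begin{equation}\label{zeroset}
w(M)=w(X)/w(E),\qquad\langle z,[M]\rangle=\langle z\,w_r(E),[X]\rangle\quad\text{for }z\in H^*(X).
\end{equation}

\begin{prop}\label{converse}
If $i\geq1$ is not a truncation of $n\geq 1$, then there is a smooth manifold of dimension $2n$ with $v_i^2=0$ and odd Euler characteristic.
\end{prop}

\begin{proof}
Take $N$ as in Lemma \ref{projective}. Choose $R$ with $2^R>2n$, and $c\geq0$ with $2n-c\equiv N\pmod{2^R}$. Let $X=\RP^{2n}\times(\RP^1)^c$, with degree one generators $x,e_1,\dots,e_c$. Let $E$ be the sum of the line bundles with first Stiefel-Whitney classes $x+e_1,\dots,x+e_c$. The zero set $M$ has dimension $2n$, and by (\ref{zeroset})
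\[
\langle x^{2n},[M]\rangle=\Bigl\langle x^{2n}\prod_a(x+e_a),[X]\Bigr\rangle=1 .
\]

The ideal $I\subset H^*(M)$ generated by the $e_a$ is closed under Steenrod operations, and each of its elements has square zero. Modulo $I$ we have
\[
w(M)\equiv(1+x)^{2n+1-c}=(1+x)^{N+1}=g^*w(\RP^N),
\]
where $g$ is the composite $M\to\RP^{2n}\subset\RP^N$. Applying $\cSq$ and squaring gives $v_l(M)^2=g^*v_l(\RP^N)^2$ for all $l$. Hence $v_i(M)^2=0$ and $v_n(M)^2=x^{2n}$. By Lemma \ref{topwu}, $\chi(M)$ is odd.
\end{proof}

In low degrees the class $v_i$ itself can be made to vanish. The case $i=2$ is the $\mathrm{Pin}^-$ case of \cite{HSV26}.

\begin{prop}\label{small}
Let $1\leq i\leq7$ and $n\geq 1$. A smooth manifold of dimension $2n$ with $v_i=0$ and odd Euler characteristic exists if and only if $i$ is not a truncation of $n$.
\end{prop}

\begin{proof}
Corollary \ref{mainthm2} gives one direction. For the other, write $n=8a+n'$ with $0\leq n'\leq7$. Then $i$ is not a truncation of $n'$. The manifolds below have dimension $2n'$ and odd Euler characteristic. Their Wu classes follow from (\ref{WuRP}) and its complex and quaternionic analogues.
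\[
\begin{array}{c|l|l}
n'&\text{manifold}&\text{degrees $l>0$ with $v_l\neq0$}\\ \hline
0&\text{point}&\text{none}\\
1&\RP^2&1\\
2&\CP^2&2\\
3&\RP^6&1,3\\
4&\HP^2&4\\
5&\RP^2\times\HP^2&1,4,5\\
5&\RP^6\times\CP^2&1,2,3,5\\
6&\CP^6&2,6\\
7&\RP^{14}&1,3,7
\end{array}
\]
In each case the table contains a manifold $M'$ of dimension $2n'$ with $v_i=0$. The Cayley plane $\mathbb{OP}^2$ is $7$-connected with Euler characteristic $3$, so $M'\times(\mathbb{OP}^2)^a$ has the required properties.
\end{proof}

\subsection{Weakly $k$-orientable manifolds}

It remains to construct the examples of Theorem \ref{strict}. They are variants of the Milnor hypersurfaces, and need only two classes of square zero.

\begin{prop}\label{examples}
For all $k\geq0$ and $m\geq1$ there is a smooth manifold $M$ of dimension $2^{k+1}m$ with odd Euler characteristic, and classes $e,f\in H^*(M)$ with $e^2=f^2=0$, such that $w_j(M)$ lies in the ideal $(e,f)$ whenever $2^k\nmid j$. If $k\geq2$, then $M$ can be taken spin.
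\end{prop}

Every element of $(e,f)$ has square zero, and $(e,f)^3=0$. So $M$ is weakly $k$-orientable, and the triple products in Theorem \ref{strict} vanish.

\begin{proof}
Let $\mathbb{F}$ be $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{H}$ according as $k=0$, $k=1$ or $k\geq2$. Put $d=\dim_{\mathbb{R}}\mathbb{F}$ and $q=2^k/d$. Consider
\[
X=\FP^{qm}\times\FP^{q(m+1)}\times\FP^1\times\FP^1 .
\]
Let $x,y,e,f\in H^d(X)$ be the generators coming from the four factors, and $L_1,\dots,L_4$ the tautological $\mathbb{F}$-line bundles. Recall that $w(\FP^N)=(1+z)^{N+1}$, where $z$ is the generator \cite[\S11]{MS74}.

For $a\neq b$ the real vector bundle $E_{ab}=\operatorname{Hom}_{\mathbb{F}}(L_a,L_b)$ has rank $d$. As $H^*(X)$ is concentrated in degrees divisible by $d$, its total Stiefel-Whitney class is $1+w_d$. Restricting to the factors shows that $w_d$ is the sum of the $a$-th and $b$-th generators.

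Let $M$ be the zero set of a transverse section of $E_{13}\oplus E_{24}\oplus E_{12}^{\oplus q}$. Its dimension is $2dqm=2^{k+1}m$. By (\ref{zeroset}) and $e^2=f^2=0$,
\[
w(M)=\frac{(1+x)^{qm+1}(1+y)^{q(m+1)+1}}{(1+x+e)(1+y+f)(1+x+y)^q}
=u^q\Bigl(1+\frac{e}{1+x}\Bigr)\Bigl(1+\frac{f}{1+y}\Bigr),
\]
where
\[
u=\frac{(1+x)^m(1+y)^{m+1}}{1+x+y}.
\]
Since $q$ is a power of two, $u^q$ is a series in $x^q$ and $y^q$, which have degree $2^k$. Hence $w_j(M)\in(e,f)$ if $2^k\nmid j$. If $k\geq2$ then $d=4$, so $w_1(M)=w_2(M)=0$.

We compute $\chi(M)$ modulo $2$ by evaluating $w(M)$ on $[M]$. By (\ref{zeroset}) this is the coefficient of $x^{qm}y^{q(m+1)}ef$ in $w(M)(x+e)(y+f)(x+y)^q$. The coefficient of $e$ in $(x+e)\bigl(1+e/(1+x)\bigr)$ is $1/(1+x)$, and likewise for $f$. So we need the coefficient of $x^{qm}y^{q(m+1)}$ in
\[
\frac{\bigl(u\,(x+y)\bigr)^q}{(1+x)(1+y)} .
\]
The numerator is a series in $x^q$ and $y^q$, so only the powers of $x^q$ in $1/(1+x)$ and of $y^q$ in $1/(1+y)$ contribute. We may therefore replace the denominator by $(1+x^q)(1+y^q)$. The whole expression is now a $q$-th power, and we need the coefficient of $x^my^{m+1}$ in
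\[
\frac{u\,(x+y)}{(1+x)(1+y)}=(1+x)^{m-1}(1+y)^m\Bigl(1+\frac1{1+x+y}\Bigr).
\]
The polynomial $(1+y)^m+x^m$ is divisible by $1+x+y$. Up to terms of degree at most $m$ in $y$, the last expression is thus $(1+x)^{m-1}x^m/(1+x+y)$. The coefficient of $y^{m+1}$ in this is $x^m/(1+x)^3$, in which $x^m$ has coefficient $1$. Hence $\chi(M)$ is odd.
\end{proof}

\begin{thebibliography}{HSV26}

\bibitem[Ada61]{Ada61}
J.~F. Adams, \emph{On formulae of Thom and Wu}, Proc. London Math. Soc. (3) \textbf{11} (1961), 741--752.

\bibitem[BM82]{BM82}
S.~R. Bullett and I.~G. Macdonald, \emph{On the Adem relations}, Topology \textbf{21} (1982), 329--332.

\bibitem[Hoe17]{Hoe17}
R.~S. Hoekzema, \emph{Manifolds with odd Euler characteristic and higher orientability}, arXiv:1704.06607.

\bibitem[Hoe20]{Hoe20}
R.~S. Hoekzema, \emph{Orientability of high-dimensional manifolds with odd Euler characteristic}, arXiv:2007.05451.

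\bibitem[HSV25]{HSV25}
R.~S. Hoekzema, L.~Stehouwer and S.~Vesel\'a, \emph{SKK groups of manifolds and non-unitary invertible TQFTs}, arXiv:2504.07917.

\bibitem[HSV26]{HSV26}
R.~S. Hoekzema, L.~Stehouwer and S.~Vesel\'a, \emph{The Euler characteristic of $\mathrm{Pin}^{\pm}$ manifolds}, arXiv:2610.06747.

\bibitem[Mah79]{Mah79}
M.~Mahowald, \emph{Ring spectra which are Thom complexes}, Duke Math. J. \textbf{46} (1979), 549--559.

\bibitem[Mil58]{Mil58}
J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. (2) \textbf{67} (1958), 150--171.

\bibitem[MS74]{MS74}
J.~Milnor and J.~Stasheff, \emph{Characteristic classes}, Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem[Yos87]{Yos87}
T.~Yoshida, \emph{Universal Wu classes}, Hiroshima Math. J. \textbf{17} (1987), 489--493.

\end{thebibliography}

\end{document}
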